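# The stable multi-matching in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach to each point of a stationary Poisson process in $d$-dimensional hyperbolic space an independent random number of half-edges, and pair these greedily, shorter connections first and without creating multiple edges. The resulting graph is the stable multi-matching of Deijfen, Häggström and Holroyd. It is shown to have an infinite component whenever all degrees are even, in every dimension $d\ge2$ and at every intensity. If all degrees equal two, there are infinitely many bi-infinite paths. This settles the hyperbolic version of the percolation problem for the stable $2$-matching. The Euclidean version remains open.

## 1 Introduction and main results

### 1.1 General introduction

A natural way to build a spatial random graph with prescribed degrees is to let the vertices compete for their closest partners. For degree one this leads to the stable matching of Gale and Shapley [8], which was studied for Poisson processes in [10, 11]. Deijfen, Häggström and Holroyd [6] extended the construction to independent and identically distributed degrees and asked when the graph percolates, that is, has an infinite component. The usual tools of percolation theory are of little help here. Connectivity is not monotone in the point configuration, and the dependence between edges has unbounded range.

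Two regimes in $\mathbb R^d$ were settled in [6]. For $d\ge 2$ the graph percolates if all degrees are sufficiently large. It does not percolate if all degrees are at most two and degree one has positive probability. On the line, Björklund, Falgas-Ravry and Holmgren [5] constructed degree distributions of unbounded support for which percolation occurs.

The borderline case is constant degree two, where each component is a cycle or a bi-infinite path. Deijfen, Holroyd and Peres [7] showed that percolation on the line follows if a certain event on a bounded interval has probability greater than $0.968$. Their simulations give strong evidence for this condition, but no proof is known.

We study the same question in hyperbolic space, where percolation problems have been investigated since the work of Benjamini and Schramm [4]. We answer it for degree two and, more generally, for every distribution on the even integers. No assumption is made on the dimension $d\geq 2$, the intensity or the size of the degrees. In particular, the result covers arbitrarily high intensities, at which the graph is locally indistinguishable from its Euclidean counterpart.

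The model and the results are presented in Subsection 1.2 and compared with the Euclidean situation in Subsection 1.3. Sections 2 and 3 contain the geometric and probabilistic tools. In Section 4 we estimate long edges under the assumption that all components are finite, and in Section 5 we describe the effect of additional half-edges. The two theorems are proved in Sections 6 and 7.

### 1.2 Model and main results

Let $\mathbb H^d$, $d\ge2$, be the hyperbolic space of curvature $-1$. Let $\eta$ be a Poisson process on $\mathbb H^d$ whose intensity measure is $\gamma>0$ times the hyperbolic volume. Its points carry independent marks $D_x$ with a common distribution $\mu$ on $\{1,2,\dots\}$. We call $D_x$ the number of *stubs* of $x$.

The *length* of a pair of points is their distance. Pairs are inspected in order of increasing length, and a pair becomes an edge if both of its points still have a free stub. Formally, $G(\eta)$ is the simple graph on $\eta$ in which

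$$
\text{a pair }\{x,z\}\text{ of length }r\text{ is an edge}\iff f_r(x)>0\text{ and }f_r(z)>0, \tag{1.1}
$$

where $f_r(x)$ is $D_x$ minus the number of edges at $x$ that are shorter than $r$. We often refer to $r$ as time. As recalled in Section 3, almost surely this rule determines a unique graph, and every $x$ has degree exactly $D_x$. This graph is the *stable multi-matching*: of any two non-adjacent points, at least one has only edges shorter than the distance between them.

**Theorem 1.1 (Percolation for even degrees).** *Let $d\ge2$ and $\gamma>0$, and let $\mu$ be any distribution on $\{2,4,6,\dots\}$. Then $G(\eta)$ almost surely has an infinite component.*

For degrees at most two this leads to a complete classification.

**Theorem 1.2 (Degrees one and two).** *Let $d\ge2$, $\gamma>0$ and $\mu(\{1,2\})=1$.*

*(a) If $\mu(\{2\})=1$, then $G(\eta)$ almost surely has infinitely many infinite components, each of which is a bi-infinite path.*

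*(b) If $\mu(\{2\})<1$, then almost surely all components are finite.*

Part (b) follows by the argument of [6]. We include it to show that the parity assumption in Theorem 1.1 cannot be dropped.

**Remark 1.3.** Multiplying the metric by a constant changes the curvature and the intensity, but not the graph. Both theorems therefore hold for any constant negative curvature.

### 1.3 Comparison with the Euclidean case

Theorem 1.1 is proved by contradiction. An additional point with a single stub changes the graph along an alternating path, whose moving end we call a *defect*. Two such stubs at distance $L$ can be imitated by a dense string of Poisson points, at a cost that is exponential in $L$. If all components are finite, parity forces the two defects to annihilate each other, and we show that they do so by a time of order $L$. Hence two strings separated by a proportionally small gap act as one longer string, and the gap costs nothing. Iterating this produces long edges at a cost that is too low to be compatible with the exponential growth of balls.

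Two ingredients have Euclidean precedents. The joining of two long paths across a shorter gap underlies the renormalisation on the line in [7, Section 4], and parity was used in [12] to force long trajectories in the mirror model.

Negative curvature enters in three places. Long edges are exponentially rare, whereas the packing argument gives only a polynomial bound in $\mathbb R^d$. A point in a random direction projects close to the origin of a given geodesic, however distant it is. Finally, the volume of the cone over a connected set is at most linear in the length of the set. The last two properties fail in $\mathbb R^d$, and our proof does not decide the Euclidean problem.

## 2 Background material about hyperbolic geometry

We write $\operatorname{dist}$ for the metric, $[x,z]$ for a geodesic segment and $B(x,r)$ for an open ball. The volume $V(r)$ of such a ball is of order $e^{(d-1)r}$ for $r\ge1$. The length of an interval or of a finite union of segments is denoted by $|\cdot|$. Constants $c,C\in(0,\infty)$ depend only on $d,\gamma,\mu$ and may change from line to line.

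### 2.1 Projection onto a geodesic

Fix a geodesic $\tau:\mathbb R\to\mathbb H^d$ parametrised by arclength, and put $o=\tau(0)$. Let $\tau(\pi(x))$ be the orthogonal projection of $x$ onto it. The map $\pi:\mathbb H^d\to\mathbb R$ is $1$-Lipschitz.

**Lemma 2.1.** *Let $u\in\mathbb R$.*

*(a) If $0<a\le1$, $\pi(x)\le u-a$ and $\pi(z)\ge u+a$, then $[x,z]$ passes within distance $\log(3/a)$ of $\tau(u)$.*

*(b) Let $y\in B(\tau(u),1)$, and let $X$ be a random point, possibly undefined, whose law is invariant under rotations about $y$. Then $\mathbb P(|\pi(X)-u|\ge w)\le Ce^{-w}$ for $w\ge2$.*

*Proof.* We use the Klein model centred at $\tau(u)$, with $\tau$ as the first axis. The first coordinate of a point is $\tanh(\pi(\cdot)-u)$, and geodesics are straight.

In (a), the components of $x$ and $z$ orthogonal to the axis have Euclidean norm at most $1/\cosh a$. The same is then true of the point of $[x,z]$ with first coordinate zero. Its distance from $\tau(u)$ is at most
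$$\operatorname{artanh}(1/\cosh a)=\log\coth(a/2)\le\log(3/a).$$

In (b), the half-spaces $\{\pi\ge u+w\}$ and $\{\pi\le u-w\}$ are at distance at least $w-1$ from $y$. Each is therefore seen from $y$ within a spherical cap of angular radius $\arcsin(1/\cosh(w-1))$. ∎

### 2.2 Cones over connected sets

The next lemma is related to the linear bound for volumes of hyperbolic convex hulls due to Benjamini and Eldan [1].

**Lemma 2.2.** *Let $S$ be a connected finite union of segments, $x\in S$ and $\rho\ge0$. Let $U_\rho(S,x)$ be the set of points within distance $\rho$ of $\bigcup_{z\in S}[x,z]$. Then*
$$
\operatorname{vol}U_\rho(S,x)\le C(1+|S|)\,e^{(d-1)\rho}.
$$

*Proof.* Traversing $S$, we find points $x_0=x,x_1,\dots,x_N$ with $N\le2|S|+1$ and consecutive distances at most $1$, such that every point of $S$ is within distance $1$ of some $x_i$. Put $r_i=\operatorname{dist}(x,x_i)$. For an integer $1\le n\le r_i$, let $p_{i,n}$ be the point of $[x,x_i]$ at distance $n$ from $x$. By convexity of the distance function, every point of $U_\rho(S,x)$ is within distance $\rho+2$ of $x$ or of some $p_{i,n}$.

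Suppose that $r_{i-1},r_i\ge n$, and let $\theta$ be the angle at $x$ between $x_{i-1}$ and $x_i$. The law of cosines gives $\sin^2(\theta/2)\sinh r_{i-1}\sinh r_i\le\sinh^2(1/2)$. Hence
$$
\operatorname{dist}(p_{i-1,n},p_{i,n})\le2\sinh(n)\sin(\theta/2)\le Ce^{n-r_i}.
$$
For fixed $n$, split the indices with $r_i\ge n$ into runs of consecutive integers. It follows that the points $p_{i,n}$ can be covered by at most
$$
\#\{i:r_{i-1}<n\le r_i\}+C\sum_{i:\,r_i\ge n}e^{n-r_i}
$$
unit balls. The sum of these numbers over $n$ is at most $CN$. Thus $C(1+|S|)$ balls of radius $\rho+3$ cover $U_\rho(S,x)$. ∎

## 3 Background material on Poisson processes

We use the Mecke equation and its multivariate form [13, Theorems 4.1 and 4.4]. Let $\eta^o$ be $\eta$ with an independently marked point added at $o$. Any two points of $\mathbb H^d$ are exchanged by an isometry, so the Mecke equation yields the mass transport principle
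$$
\mathbb E\sum_{x\in\eta}F(x,o,\eta)=\gamma\,\mathbb E\int_{\mathbb H^d}F(o,z,\eta^o)\,\mathrm dz \tag{3.1}
$$
for measurable $F\ge0$ that are invariant under isometries acting on all three arguments. Similarly, $\mathbb E\int\Phi(o,z)\,\mathrm dz=\mathbb E\int\Phi(z,o)\,\mathrm dz$ for a random function $\Phi\ge0$ with invariant law, see [4]. Since $\eta$ is mixing, invariant events have probability zero or one.

A *chain* is a sequence of pairs of points in which consecutive pairs intersect and the lengths are strictly monotone. A locally finite marked set is *regular* if distinct pairs have distinct lengths and there is no infinite chain with bounded lengths. For a regular set, the recursion (1.1) is well founded and has a unique solution.

Almost surely $\eta$ is regular, by the argument of [10]. Indeed, from an infinite chain with bounded lengths one extracts a self-avoiding path with monotone steps, by leaving each point through the last pair that contains it. The expected number of such paths that start in a bounded set $B$ and have $n$ steps of length at most $r$ is at most $2\gamma\operatorname{vol}(B)(\gamma V(r))^n/n!$, which tends to zero. Adding finitely many points in general position preserves regularity.

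Points that keep a free stub forever are pairwise adjacent, so there are finitely many of them. By invariance there are almost surely none.

A *cluster family* is a measurable, isometry-equivariant rule which

- selects some points of $\eta$ and partitions them into finite classes, and
- assigns to each selected point $x$ a finite union of segments $S(x)\ni x$, such that $S(A)=\bigcup_{x\in A}S(x)$ is connected for each class $A$.

Its *weight* is $\lambda=\gamma\,\mathbb E[\mathbf 1\{o\text{ is selected}\}(1+|S(o)|)]$, evaluated for $\eta^o$. We say that a class $A$ *covers* an interval $I$ if $I\subseteq\pi(S(A))$.

**Lemma 3.1.** *In a cluster family of weight $\lambda$, the expected number of classes covering a given closed interval of length $a\in(0,1]$ is at most $C\lambda a^{-(d-1)}$.*

*Proof.* Let $u$ be the midpoint of the interval, $z_\pm=\tau(u\pm a/4)$ and $\rho=\log(12/a)$. For $x$ in a class $A$ put
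$$
F(x,z,\eta)=\frac{1+|S(x)|}{\sum_{x'\in A}(1+|S(x')|)}\,\mathbf 1\{z\in U_\rho(S(A),x)\},
$$
and put $F=0$ for unselected $x$.

Suppose that $A$ covers the interval. For each $x\in A$ there is a point $z\in S(A)$ such that $\pi(x)$ and $\pi(z)$ enclose one half of the interval. By Lemma 2.1 (a), $U_\rho(S(A),x)$ contains $z_+$ or $z_-$. The number of covering classes is therefore at most $\sum_{x\in\eta}(F(x,z_+,\eta)+F(x,z_-,\eta))$. Lemma 2.2 gives $\int F(x,z,\eta)\,\mathrm dz\le C(1+|S(x)|)a^{-(d-1)}$, and (3.1) completes the proof. ∎

## 4 Long edges in the absence of percolation

From here to the end of Section 6, $\mu$ is concentrated on the even integers, and we assume for a contradiction that

$$
\text{almost surely all components of }G:=G(\eta)\text{ are finite.} \tag{F}
$$

Let $e(x)=\{x,x^*\}$ be the longest edge at $x$, and let $M(x)$ be its length. We identify pairs with segments. The *level* of a pair is the integer part of its length.

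**Lemma 4.1.** *Under* (F), *the point $o$ of $\eta^o$ satisfies $\mathbb P(M(o)\ge r)\le Ce^{-cr}$ for all $r\geq 0$.*

*Proof.* We first show that
$$
\mathbb P(D_o>m)\le Cm^{-1/8}, \tag{4.1}
$$
using a reduction to a tree as in [2]. For large $r$, the translations by $r/2$ along two perpendicular geodesics through $o$ generate a discrete free group. Put $m=\lceil2\gamma V(2r)\rceil$. Call a group element $g$ *good* if $B(go,r/4)$ contains a point of $\eta$ with mark greater than $m$ and $B(go,2r)$ contains at most $m$ points of $\eta$.

Such points belonging to adjacent good vertices of the Cayley tree are at distance less than $r$, and each has fewer than $m$ other points within distance $r$. They are therefore adjacent in $G$. By (F), all clusters of good vertices are finite. Mass transport then shows that the expected degree in the subgraph of the $4$-regular tree spanned by the good vertices is less than two, see [3, 9]. Hence $\mathbb P(g\text{ is good})\le3/4$. The second condition in the definition of goodness holds with probability tending to one, so $V(r/4)\,\mathbb P(D_o>m)$ stays bounded. Since $V(r/4)\ge cm^{1/8}$, this is (4.1).

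Next we use the packing argument of [7, 11]. The points $x\in B(o,r/2)$ with $M(x)\ge r$ are pairwise adjacent, so at most $m+1$ of them have $D_x\le m$, for any $m\geq1$. Consequently,
$$
\mathbb P(M(o)\ge r)\le\frac{m+1}{\gamma V(r/2)}+Cm^{-1/8}.
$$
The choice $m=\lceil V(r/2)^{1/2}\rceil$ gives the claim. ∎

We now introduce two kinds of cluster families.

The classes of the family $\mathcal C$ are the components of $G$. Root the minimal spanning tree of each component at its shortest edge. Let $S(x)$ be this edge if $x$ belongs to it, and otherwise the first edge on the tree path from $x$ to it. Since $|S(x)|\le M(x)$, the weight of $\mathcal C$ is finite.

For $x\in\eta$, consider the pairs $\{x^*,z\}$ whose length $r$ satisfies
$$
r>M(x)\qquad\text{and}\qquad f_r(x^*)=0<f_r(z).
$$
If there are any, let $h(x)=\{x^*,\varphi(x)\}$ be the shortest. Then $M(x)<|h(x)|<M(\varphi(x))$.

For an integer $n\ge0$, the family $\mathcal A_n$ selects the points $x$ for which $e(x)$ has level $n$. We put $S(x)=e(x)\cup h(x)$ if $h(x)$ exists and has level $n$, and $S(x)=e(x)$ otherwise. The classes are the components obtained by joining $x$ to $\varphi(x)$ whenever both are selected. Clearly each $S(A)$ is connected. By regularity, $\varphi$ has no infinite forward or backward orbit among the selected points, and each point has finitely many selected preimages. The classes are thus finite by König's lemma. By Lemma 4.1, the weight of $\mathcal A_n$ satisfies
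$$
\lambda_n\le\gamma(2n+3)\,\mathbb P(M(o)\ge n)\le Ce^{-cn}. \tag{4.2}
$$

Let $b(w)$ be the probability that a given closed interval of length $w$ is covered by a class of $\mathcal C$ or of some $\mathcal A_n$. It does not depend on the position of the interval. For an interval $J$ and an integer $t\ge1$, let $\mathcal E(J,t)$ be the set of configurations in which
$$
|\pi(S(A))\cap J|\ge n^{-2}\quad\text{for some }n\ge t\text{ and some class }A\text{ of }\mathcal A_n.
$$

**Lemma 4.2.** *Under* (F) *the following hold.*

*(a) $b(w)\to0$ as $w\to\infty$.*

*(b) There is a constant $c_0>0$ such that $\mathbb P(\eta\in\mathcal E(J,t))\le C(1+|J|)e^{-c_0t}$.*

*Proof.* The sum of all weights is finite. By Lemma 3.1, almost surely only finitely many classes cover $[0,1]$. Each of them is bounded, which proves (a).

For (b), a subinterval of $J$ of length $n^{-2}$ contains one of at most $2n^2|J|$ fixed intervals of length $1/(2n^2)$. By Lemma 3.1 the probability is at most $C|J|\sum_{n\ge t}n^{2d}\lambda_n$, and we apply (4.2). ∎

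## 5 The effect of additional stubs

Let $Y$ be a finite set of additional points in general position, each with a single stub. Write $G^Y=G(\eta\cup Y)$, with free stubs $f^Y_r$. We regard points that are absent from a configuration as having no stubs in it, and we put
$$
g_r=f_r^Y-f_r,\qquad\text{so that}\qquad g_0=\mathbf 1_Y.
$$

An edge of $G^Y\setminus G$ of length $r$ has an endpoint at which $f_r=0<f^Y_r$, and it lowers $g$ by one at both of its endpoints. An edge of $G\setminus G^Y$ has an endpoint at which $f^Y_r=0<f_r$, and it raises $g$ by one at both endpoints. There are no other changes of $g$.

In particular, every edge of $G\triangle G^Y$ meets $Y$ or a shorter edge of $G\triangle G^Y$. By regularity it is reached from $Y$ by an increasing chain, and by König's lemma only finitely many such edges are shorter than any given bound. We may therefore argue by induction over these edges.

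If $Y=\{y\}$, then $g_r=\pm\mathbf 1_{\{Z(r)\}}$ for a single point $Z(r)$. We call it the position of a positive or negative *defect*. The defect starts positive at $y$, and by (1.1) it alternates between the following two moves.

**(M+)** A positive defect at $x$ moves along the next pair $\{x,z\}$ whose length $r$ satisfies $f_r(x)=0<f_r(z)$. It becomes a negative defect at $z$.

**(M−)** A negative defect at $z$ moves along $e(z)$, the edge that uses the last stub of $z$ in $G$. It becomes a positive defect at $z^*$.

The points visited are thus $y,x_1,x_1^*,x_2,x_2^*,\dots$ with $x_{i+1}=\varphi(x_i)$. This sequence may be finite. Let $P_y(t)$ consist of $y$ and the points reached by moves of length at most $t$.

**Lemma 5.1.** *Let $y$ be uniform in $B(\tau(u),1)$ and independent of $\eta$. For $w\ge2$ and $t\ge1$,*
$$
\mathbb P\big(\pi(P_y(t))\not\subseteq[u-2w,u+2w]\big)\le Cte^{-w}+2b(w).
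$$

*Proof.* For an integer $0\le n\le t$, let $X_n$ be the first $x_i$ for which $e(x_i)$ has level $n$. Let $X'$ be the first $x_i$ for which this level exceeds $t$. Some of these points may be undefined. Given $y$, each of them has a law invariant under rotations about $y$. By Lemma 2.1 (b), all of them project into $(u-w,u+w)$, except with probability $Cte^{-w}$.

Every point of $P_y(t)$ other than $y$ and $X'$ lies in $S(A)$, where $A$ is the class of some $X_n$ in $\mathcal A_n$. If such a point projects outside $[u-2w,u+2w]$, then $A$ covers $[u+w,u+2w]$ or $[u-2w,u-w]$. ∎

Now let $Y=\{y_1,y_2,\dots\}$. Denote by $g^i_r$ and $Z_i(r)$ the above quantities when $y_i$ alone is added. For $i\ne j$, let $T_{ij}$ be the first time $r$ at which both of these defects are positive and
$$
f_r(Z_i(r))=f_r(Z_j(r))=0,\qquad\operatorname{dist}(Z_i(r),Z_j(r))=r.
$$
We put $T_{ij}=\infty$ if there is no such time. Note that $T_{ij}$ depends only on $\eta$, $y_i$ and $y_j$.

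**Lemma 5.2.** *Suppose that the sets $P_{y_i}(t)$ are pairwise disjoint. Let all defects be alive at time zero, and let $i$ and $j$ annihilate each other at time $T_{ij}\le t$ if both are still alive. Then, up to and including time $t$,*
$$
g_r=\sum_{i\text{ alive}}g_r^i .
$$
*The edges of $G\triangle G^Y$ of length at most $t$ are the moves of living defects and, for each annihilation, the pair $\{Z_i(T_{ij}),Z_j(T_{ij})\}$. This pair is the longest edge of $G^Y$ at both of its endpoints.*

*Proof.* Suppose that the description is correct when a pair $e$ of length $r\le t$ is inspected. If $e$ contains no living defect, its status in $G^Y$ is the same as in $G$. If it contains only defect $i$, its status is the same as in $G^{\{y_i\}}$.

It remains to consider $e=\{Z_i(r),Z_j(r)\}$. By disjointness, $e$ has the same status in $G$, $G^{\{y_i\}}$ and $G^{\{y_j\}}$. If it is an edge of these graphs, then $f^Y_r>0$ at both endpoints, and $e\in G^Y$.

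Suppose that it is not an edge of these graphs, but $e\in G^Y$. Then $Z_i(r)$ has a free stub in $G^{\{y_i\}}$, which forces $f_r(Z_j(r))=0$. Likewise $f_r(Z_i(r))=0$. Both defects are therefore positive, and since both are alive, $r=T_{ij}$. Conversely, at time $T_{ij}$ we have $f_r^Y=1$ at both endpoints. The pair becomes the last edge at each of them, and the two defects cancel. ∎

## 6 Percolation for even degrees: proof of Theorem 1.1

Points with a single stub do not occur in $\eta$. The following proposition shows that they can be imitated in pairs. Its proof is given at the end of the section.

Let $u_1<\dots<u_{2m}$ be integers with consecutive differences at least $10$. Let $y_i$ be uniform in $B(\tau(u_i),1)$, with these points independent of each other and of $\eta$. Put
$$
Y=\{y_1,\dots,y_{2m}\},\qquad L=\sum_{j=1}^m(u_{2j}-u_{2j-1}).
$$
All limits below are taken with $m$ fixed and $\min_i(u_{i+1}-u_i)\to\infty$. Fix an integer $k$ with $\mu(\{k\})>0$.

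**Proposition 6.1.** *There is a random finite set $W\supseteq Y$, all of whose points are given the mark $k$, such that $\hat\eta=\eta\cup W$ has the following properties.*

*(a) $G(\hat\eta)$ is the edge-disjoint union of $G^Y$ and a graph on $W$, in which the points of $Y$ have degree $k-1$ and all other points have degree $k$. At a point of $Y$, the edges of the latter graph are shorter than any edge of $G^Y$.*

*(b) The law of $\hat\eta$ is absolutely continuous with respect to that of $\eta$.*

*(c) There is a constant $C_0$, not depending on $m$, such that uniformly in the measurable set $E$,*
$$
\mathbb P(\hat\eta\in E)\le e^{C_0L}\,\mathbb P(\eta\in E)^{1/2}+o(1).
$$

By (a), (b) and (F), almost surely all components of $G^Y$ are finite and all of its stubs are used. Fix an integer $K>2C_0/c_0$, which does not depend on $m$. Part (c) and Lemma 4.2 (b) give
$$
\mathbb P\big(\hat\eta\in\mathcal E(J,KL)\big)\to0\qquad\text{whenever }|J|=O(L). \tag{6.1}
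$$

**Proposition 6.2.** *Assume* (F), *and let $m=1$, so that $L=u_2-u_1$. Then $\mathbb P(T_{12}\le KL)\to1$ as $L\to\infty$.*

*Proof.* We may take $u_1=0$ and $u_2=L$. Put $t=KL$ and $J=[-L,2L]$. By Lemmas 5.1 and 4.2 and by (6.1), the following hold with probability tending to one:

1. $\pi(P_{y_i}(t))\subseteq[u_i-L/10,\,u_i+L/10]$ for $i=1,2$;
2. no component of $G$ covers $[L/3,2L/3]$;
3. neither $\eta$ nor $\hat\eta$ belongs to $\mathcal E(J,t)$.

Assume that they hold, that $L$ is large and that $T_{12}>t$. By Lemma 5.2, both defects are alive after time $t$.

We claim that every edge of $G\triangle G^Y$ longer than $t$ is a move of one of the two defects. We claim further that during its moves of level $n\geq t$, the projection of a defect varies by less than $2n^{-2}$. As long as this is true, the total displacement of each projection after time $t$ is less than $1$. The projections then stay far from each other and from the ends of $J$.

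To prove the claim by induction, let $e$ be the next edge of $G\triangle G^Y$, and let $n$ be its level. At one of its endpoints, which carries a defect, one of $f,f^Y$ equals zero and the other equals one. Thus $e$ is the longest edge at that point in $G$ or in $G(\hat\eta)$. Condition 3 gives $|\pi(e)|<n^{-2}$. The other endpoint is therefore not the position of the other defect, and $e$ is a move of type (M+) or (M−).

Consider all moves of level $n$ that this defect has made so far. Suppose that a move along $e(x)$ is followed by a move of type (M+) of the same level. Then $h(x)$ exists and has level $n$, so $h(x)\subseteq S(x)$. By condition 3, $h(x)$ does not lead to the other defect. Hence the move in question is the one along $h(x)$. It follows that all moves of level $n$, except possibly the first, lie in $S(A)$ for a single class $A$ of $\mathcal A_n$. The first move and the set $S(A)$ each project to an interval of length less than $n^{-2}$. This proves the claim.

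By condition 2, no component of $G$ is visited by both defects. Let $\mathcal V$ consist of $y_1$ and all components of $G$ visited by the first defect. Every edge of $G^Y$ is an edge of $G$ or a move of a defect, so no edge of $G^Y$ leaves $\mathcal V$. Moreover, $y_2\notin\mathcal V$.

The component of $y_1$ in $G^Y$ thus has exactly one vertex of odd degree, namely $y_1$. It must be infinite, which is an event of probability zero. ∎

*Proof of Theorem 1.1.* By ergodicity it suffices to refute (F). Fix an integer $q$ with $(1+\frac1{8K})^q\ge2K$, and let $\ell_0$ tend to infinity through multiples of $(4K)^q$. Define
$$
a_i=\frac{\ell_i}{4K},\qquad\ell_{i+1}=2\ell_i+a_i,\qquad \Lambda_0=\{0,\ell_0\},\qquad \Lambda_{i+1}=\Lambda_i\cup(\Lambda_i+\ell_i+a_i).
$$
Thus $\Lambda_{i+1}$ has diameter $\ell_{i+1}$ and consists of two copies of $\Lambda_i$ separated by a gap of length $a_i$. Let $u_1<\dots<u_{2m}$ be the points of $\Lambda_q$. Then
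$$
m=2^q,\qquad L=2^q\ell_0,\qquad \ell_q=\Big(1+\frac1{8K}\Big)^qL\ge2KL.
$$
For $i<q$, the two points bordering one of the gaps of length $a_i$ inserted above are called *partners of rank $i$*. The extreme points $u_1$ and $u_{2m}$ are partners of rank $q$. Every point has exactly one partner.

Put $t=K\ell_q$. Since $m$ is fixed, Lemma 5.1 and Proposition 6.2 show that the following hold with probability tending to one:

1. $\pi(P_{y_j}(t))\subseteq[u_j-a_0/10,\,u_j+a_0/10]$ for all $j$;
2. $T_{jj'}\le Ka_i=\ell_i/4$ for all partners $u_j,u_{j'}$ of rank $i<q$;
3. $T_{1,2m}\le t$.

On this event Lemma 5.2 applies. We show that each defect is annihilated by its partner. Otherwise, consider the first annihilation between non-partners $j$ and $j'$. Let $i$ be the smaller of their ranks, say that of $j$. Then $i<q$. The partner of $j$ is still alive, so $T_{jj'}\le\ell_i/4$.

On the other hand, $u_j$ and $u_{j'}$ are both extreme points of copies of $\Lambda_i$. The only other such point at distance less than $\ell_i$ from $u_j$ is its partner. Hence
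$$
T_{jj'}\ge|u_j-u_{j'}|-a_0/5\ge\ell_i-a_0/5>\ell_i/4,
$$
which is impossible.

In particular, the defects $1$ and $2m$ annihilate each other. The corresponding edge is the longest edge of $G(\hat\eta)$ at its endpoints. Its projection meets $J=[0,\ell_q]$ in an interval of length at least $\ell_q-a_0/5\ge KL$, so its level is at least $KL$. Therefore $\mathbb P(\hat\eta\in\mathcal E(J,KL))\to1$. Since $q$ is fixed, we have $|J|=O(L)$, and this contradicts (6.1). ∎

It remains to construct the set $W$.

*Proof of Proposition 6.1.* We build one string of points for each pair $(y,y')=(y_{2j-1},y_{2j})$. Let $\sigma:[0,R]\to\mathbb H^d$ be the unit-speed geodesic from $y$ to $y'$, and put
$$
\delta(s)=\min\{1,\operatorname{dist}(\sigma(s),\eta)\},\qquad I=\int_0^R\frac{\mathrm ds}{\delta(s)}.
$$
The function $\delta$ is $1$-Lipschitz, and it is almost surely positive because $d\ge2$. Let $N$ be the smallest integer with $N\ge100I$ and $N\equiv2\pmod3$. Then $\alpha=I/N$ lies in $[\frac1{200},\frac1{100}]$. Define $0=s_0<\dots<s_N=R$ by $\int_0^{s_i}\mathrm ds/\delta(s)=i\alpha$, and put
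$$
\delta_i=\delta(s_i),\qquad B_i=B(\sigma(s_i),\alpha\delta_i/10).
$$
Let $W_0=\{y\}$ and $W_N=\{y'\}$. For $0<i<N$, the group $W_i$ consists of independent uniform points of $B_i$. Their number is $k-1$ if $i\equiv1\pmod3$, and one otherwise. The set $W$ is the union of the groups of all strings.

*Proof of (a).* Call two points of a string *neighbours* if they lie in the same group or in consecutive groups. Any three consecutive groups contain $k+1$ points. Hence $y$ and $y'$ have $k-1$ neighbours each, and all other points have $k$.

Since $|(\log\delta)'|\le1/\delta$, we have $e^{-2\alpha}\le\delta/\delta_i\le e^{2\alpha}$ within two steps of $s_i$. These steps therefore have lengths between $0.98\,\alpha\delta_i$ and $1.03\,\alpha\delta_i$. In particular, the balls $B_i$ are disjoint, and a point $x\in W_i$ is within distance $1.3\,\alpha\delta_i$ of each of its neighbours.

If $|i'-i|\ge2$, then $\delta_{i'}\le\delta_i+|s_{i'}-s_i|$ shows that the distance from $x$ to $W_{i'}$ is at least
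$$
(1-\alpha/10)|s_{i'}-s_i|-\alpha\delta_i/5>1.7\,\alpha\delta_i.
$$
The distance from $x$ to $\eta$ and to the other strings exceeds $\delta_i/2$. So the neighbours of $x$ are closer to $x$ than all other points of $\hat\eta$.

By (1.1), every pair of neighbours is an edge. These edges use all stubs of $W\setminus Y$ and all but one stub of each point of $Y$, before any other pair containing such a point is inspected. On the remaining pairs, (1.1) reduces to the rule defining $G^Y$.

*Proof of (b) and (c).* Let $Q$ be the sum over the strings of
$$
\int_0^R\frac{1+|\log\delta(s)|}{\delta(s)}\,\mathrm ds.
$$
Given $Y$, the integrand is the restriction of a stationary process with finite range of dependence, whose law does not depend on $Y$. It has finite mean, because $\mathbb P(\delta(s)\le\varepsilon)\le C\varepsilon^d$ and $d\ge2$. By the law of large numbers there is a constant $C_1$, independent of $m$, such that $\mathbb P(Q>C_1L)\to0$.

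Each interval $[s_{i-1},s_i]$ contributes at least $c(1+|\log\delta_i|)$ to $Q$. Hence the number $n$ of points of $W$ is at most $CQ$. Given $\eta$, the labelled points of $W$ have a joint density with respect to the $n$-fold product of $\nu=\gamma\operatorname{vol}\otimes\mu$. A point of $Y$ contributes a constant factor to this density, and a point drawn from $B_i$ contributes at most $C\delta_i^{-d}$. The density is thus at most $e^{CQ}$.

A given set of $n$ points has at most $n^{2m}k^n$ possible labellings, since the choice of $y_1,\dots,y_{2m}$ determines the groups. So $W$ has a conditional density with respect to $\sum_n\nu^n/n!$, and the multivariate Mecke equation gives (b).

Moreover, for large $L$, the part of this density that comes from the event $\{Q\le C_1L\}$ is at most $e^{CL}$. The set $W$ lies in the $2$-neighbourhood $\mathcal T$ of $\bigcup_j\tau([u_{2j-1},u_{2j}])$, which has volume at most $CL$. The Mecke equation turns the integral over $W$ into a sum over the subsets of $\eta\cap\mathcal T$. With the Cauchy–Schwarz inequality we obtain
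$$
\mathbb P(\hat\eta\in E,\ Q\le C_1L)\le e^{CL}\,\mathbb E\big[\mathbf 1\{\eta\in E\}\,2^{\eta(\mathcal T)}\big]\le e^{CL}\,\mathbb P(\eta\in E)^{1/2}\,e^{3\gamma\operatorname{vol}(\mathcal T)/2},
$$
which proves (c). ∎

## 7 Degrees one and two: proof of Theorem 1.2

*Proof of Theorem 1.2 (a).* An infinite connected $2$-regular graph is a bi-infinite path. By Theorem 1.1 and ergodicity, the number of infinite components is almost surely constant and positive. Suppose that it is finite, and choose one of these paths uniformly at random. Delete each of its edges independently with probability $\varepsilon$, and assign each $z\in\mathbb H^d$ to the finite piece containing the vertex of the path nearest to $z$. This gives an invariant random partition of $\mathbb H^d$ into cells $\Gamma(z)$, which have finite volume by mass transport.

Let $\mathsf P$ be the operator that averages over unit balls. Since the path is connected, $\mathbb E[\mathsf P\mathbf 1_{\Gamma(o)}(o)]\to1$ as $\varepsilon\to0$.

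In the upper half-space model, the function $\psi(z)=z_d^{(d-1)/2}$ is strictly superharmonic. By homogeneity, $\mathsf P\psi=\theta\psi$ for a constant $\theta<1$. The Schur test gives $\|\mathsf P\|_{L^2\to L^2}\le\theta$. Mass transport within the cells now yields
$$
\mathbb E\big[\mathsf P\mathbf 1_{\Gamma(o)}(o)\big]=\mathbb E\bigg[\frac{\langle\mathbf 1_{\Gamma(o)},\mathsf P\mathbf 1_{\Gamma(o)}\rangle}{\operatorname{vol}\Gamma(o)}\bigg]\le\theta
$$
for every $\varepsilon$, a contradiction. ∎

*Proof of Theorem 1.2 (b).* We follow [6]. No component is a one-sided infinite path, since its vertices could otherwise send infinite mass to its endpoint.

Suppose that, with positive probability, a fixed ball contains an edge of a bi-infinite path. Resampling the marks in this ball preserves the law of $\eta$. With positive probability, the resampling lowers the marks at both ends of this edge to one and changes nothing else. The old graph without this edge then satisfies (1.1) for the new marks. It has two one-sided infinite components, which is impossible. ∎

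## References

[1] I. Benjamini and R. Eldan. Convex hulls in the hyperbolic space. *Geom. Dedicata* 160 (2012).

[2] I. Benjamini, J. Jonasson, O. Schramm and J. Tykesson. Visibility to infinity in the hyperbolic plane, despite obstacles. *ALEA Lat. Am. J. Probab. Math. Stat.* 6 (2009).

[3] I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Group-invariant percolation on graphs. *Geom. Funct. Anal.* 9 (1999).

[4] I. Benjamini and O. Schramm. Percolation in the hyperbolic plane. *J. Amer. Math. Soc.* 14 (2001).

[5] J. Björklund, V. Falgas-Ravry and C. Holmgren. On percolation in one-dimensional stable Poisson graphs. *Electron. Commun. Probab.* 20 (2015).

[6] M. Deijfen, O. Häggström and A. E. Holroyd. Percolation in invariant Poisson graphs with i.i.d. degrees. *Ark. Mat.* 50 (2012).

[7] M. Deijfen, A. E. Holroyd and Y. Peres. Stable Poisson graphs in one dimension. *Electron. J. Probab.* 16 (2011).

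[8] D. Gale and L. S. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly* 69 (1962).

[9] O. Häggström. Infinite clusters in dependent automorphism invariant percolation on trees. *Ann. Probab.* 25 (1997).

[10] O. Häggström and R. Meester. Nearest neighbor and hard sphere models in continuum percolation. *Random Structures Algorithms* 9 (1996).

[11] A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm. Poisson matching. *Ann. Inst. Henri Poincaré Probab. Stat.* 45 (2009).

[12] G. Kozma and V. Sidoravicius. Lower bound for the escape probability in the Lorentz mirror model on $\mathbb Z^2$. *Israel J. Math.* 209 (2015).

[13] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2018.
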